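\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\lin}{lin}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\title{Unlabeled Multiview Ideals Are Doubly Exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
The unlabeled multiview variety consists of the pictures of $m$ points taken by $n$ cameras, with the correspondences forgotten. For every fixed $n\geq 3$, we prove that the largest degree of a minimal generator of its prime ideal is $2^{2^{\Theta(m)}}$. The reason is that three views can encode the syzygies of any system of forms with integer coefficients. As a set, the variety is cut out in degree $O(m^4)$, for any number of cameras.
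\end{abstract}

\maketitle

\section{Introduction}

A basic task of algebraic vision is to find all polynomial relations among several pictures of one scene. For a single world point these relations are generated in degree three. A real scene has many points, and the pictures do not say which image points belong together. This paper determines how complicated the relations then become.

We fix $n$ \emph{cameras} $A=(A_1,\ldots,A_n)$, that is, real $3\times 4$-matrices of rank $3$. Their kernels $f_1,\ldots,f_n\in\PP^3$ are the \emph{focal points}. We always take these to be in \emph{general position}: any four or fewer of them are linearly independent. Varieties are complex. The \emph{back-projected line} of an image point $u_i\in\PP^2$ is the closure of its fiber under $A_i$. The \emph{multiview variety} $V_A\subset(\PP^2)^n$ is the closure of the set of tuples $(A_1X,\ldots,A_nX)$ with $X\in\PP^3$. Aholt, Sturmfels and Thomas \cite[Corollary 2.7]{AST} showed that bilinear and trilinear forms generate its prime ideal; see also \cite{APT}.

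Regard a point of $\PP^2$ as a linear form in three unknowns. An unlabeled picture of $m$ points is the product $F$ of $m$ such forms. These products make up the \emph{Chow variety} $\Sym_m(\PP^2)$. The \emph{unlabeled multiview variety}
\[
\Sym_m(V_A)\,\subset\,\bigl(\PP^{\binom{m+2}{2}-1}\bigr)^n
\]
is the image of $(V_A)^m$ under the map that multiplies the $m$ points in each picture. Its prime ideal $J_{A,m}$ lives in the $\ZZ^n$-graded polynomial ring on the coefficients of $n$ ternary forms $F_1,\ldots,F_n$. We write $\delta(A,m)$ for the largest total degree of a minimal generator of $J_{A,m}$.

Joswig, Kileel, Sturmfels and Wagner \cite[\S 4]{JKSW} introduced this variety. They found seven generators for $m=n=2$, and they closed their paper by asking for the prime ideal for all $m$ and $n$. Wagner \cite{W} studied the case $m=2$ further and repeated the question. For three cameras he found $60$ generators, of degree at most six.

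We show that these small cases are misleading. There are absolute constants $c,C>0$ such that, for all $n\geq 3$ and all large $m$,
\[
2^{2^{cm}}\,\leq\,\delta(A,m)\,\leq\,2^{2^{C(m+n)}} .
\]
For fixed $n \geq 3$ this determines the order of growth of $\log\log\delta(A,m)$. It also rules out the kind of answer that is known for one point: no family of determinants or other formulas of size polynomial in $m$ can generate $J_{A,m}$.

Doubly exponential degrees go back to the ideals of Mayr and Meyer \cite{MM}, whose syzygies were analyzed by Bayer and Stillman \cite{BS}. Chistov \cite{Ch} and McCullough and Peeva \cite{MP} built prime ideals with generators of such degrees. The idea of turning Mayr--Meyer syzygies into generators of a prime ideal is the basis of the counterexamples to the Eisenbud--Goto conjecture in \cite{MP}. Those primes were designed for the purpose. Ours is given in advance, and for $n=3$ it depends, up to coordinates, on nothing but $m$. So the work lies in finding the syzygies inside it. We do this with configurations of points and lines, in the spirit of Mn\"ev's universality theorem \cite{Mn}.

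The paper has three further sections. Section 2 studies the equations of three views to first order along the plane of the focal points. Section 3 states and proves the main result, by way of a universality theorem for syzygies. Section 4 turns to set-theoretic equations for any number of cameras. There the degrees are polynomial in $m$, and $2m+2$ views at a time suffice.

\section{Three Cameras and Their Plane}

Let $n=3$. Linear changes of coordinates in the world and in the images do not affect degrees of generators. Since the focal points are not collinear, we may assume that the cameras send $(w:x:y:z)$ to
\[
(w:x:z),\qquad (w:y:z),\qquad (x:y:z).
\]
The focal points span the plane $z=0$. We set the first coordinate in each image equal to $1$. The world point $(1:x:y:z)$ then has the images $(x,z)$, $(y,z)$ and $(y/x,\,z/x)$.

We index the points in the three pictures by disjoint $m$-element sets $\cX,\cY,\cT$, whose elements we call \emph{rays}. The image point of a ray $\rho$ has two coordinates, its \emph{position} $[\rho]$ and its \emph{height} $z_\rho$. Let $R$ be the polynomial ring in these $6m$ variables, and let $B=\CC^{3m}$ be the space of positions. For $e=(x,y,t)\in\cX\times\cY\times\cT$ we put
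\[
w_e\,=\,[y]-[x][t].
\]
A \emph{correspondence} $\sigma$ is a partition of the rays into $m$ such tuples $e$. It defines
\[
B_\sigma=\{w_e=0 \text{ for } e\in\sigma\}\subset B,\qquad
W_\sigma=\{w_e=0,\ z_x=z_y=[x]z_t \text{ for } e\in\sigma\}\subset\CC^{6m}.
\]
Each $W_\sigma$ maps onto a dense subset of $\Sym_m(V_A)$. Let $I\subset R$ be the ideal of the union of all $W_\sigma$.

The group $G=S_m\times S_m\times S_m$ permutes the rays. By the fundamental theorem on multisymmetric functions \cite[\S 4.2]{GKZ}, the dehomogenized coefficients of $F_1,F_2,F_3$ generate the ring $R^G$. They have degree at most $m$ in $R$. Hence $I^G$ is exactly the set of pullbacks of multihomogeneous elements of $J_{A,m}$, and an element of total degree $D$ pulls back to a polynomial of degree at most $mD$.

We expand $\Phi\in R$ in the heights:
\[
\Phi\,=\,\Phi_0+\sum_{x\in\cX}\varphi_x z_x-\sum_{y\in\cY}\varphi_y z_y+\sum_{t\in\cT}\varphi_t z_t+\text{higher terms}.
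\]
The vector $\lin\Phi=(\varphi_\rho)$ has entries in $\CC[B]$. For $e=(x,y,t)$ we set
\[
K_e(\varphi)\,=\,\varphi_y-\varphi_x-\varphi_t/[x].
\]

Special points of $B$ will be described combinatorially. Let $\Lambda$ be a free abelian group of finite rank, written multiplicatively. A \emph{pattern} consists of three finite subsets $\cX,\cY,\cT$ of $\Lambda$, regarded as disjoint sets of rays. For now their sizes may differ, and $B$ has one coordinate for each ray. A \emph{triple} of the pattern is a tuple $e=(x,y,t)$ with $y=xt$ in $\Lambda$. A \emph{matching} is a partition of all rays into triples. The \emph{graph} of the pattern has vertex set $\cX\sqcup\cY$, with an edge from $x$ to $y$ for each triple $(x,y,t)$. We call $t$ the \emph{label} of that edge.

A character $p:\Lambda\to\CC^*$ gives a point of $B$, with coordinates $[\rho]=p(\rho)$. We call $p$ \emph{faithful} if it is injective. In that case $w_e(p)=0$ holds only for the triples $e$. Let $(\cO_{B,p},\mm_p)$ be the local ring at $p$. A \emph{solution at $p$} is a vector $\varphi=(\varphi_\rho)$ with entries in $\cO_{B,p}$ such that
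\[
K_e(\varphi)\,\in\, w_e\,\cO_{B,p}\qquad\text{for every triple } e.
\]

\begin{lem}\label{lem:lin}
Consider a pattern with $|\cX|=|\cY|=|\cT|=m$.
\begin{enumerate}
\item[(a)] If $\Phi\in I$ and the triple $e$ lies in a matching, then $\Phi_0$ and $K_e(\lin\Phi)$ vanish at every character.
\item[(b)] Let $\varphi$ be a solution at a faithful character $p$. For every $N\geq1$ there exists $\Phi\in I^G$ with $\lin\Phi\equiv\varphi$ modulo $\mm_p^N$.
\end{enumerate}
\end{lem}

\begin{proof}
The variety $W_\sigma$ is the product of $B_\sigma$ with the affine space on the coordinates $z_t$. The restriction of any $\Phi\in R$ to $W_\sigma$ equals
\begin{equation}\label{eq:restrict}
\Phi_0\,-\sum_{e=(x,y,t)\in\sigma}[x]\,K_e(\lin\Phi)\,z_t\,+\,\text{higher terms}.
\end{equation}
If $\sigma$ is a matching then $B_\sigma$ contains all characters. This proves (a).

For (b), choose $\eta\in\CC[B]$ with $\eta(p)\neq0$ such that all $\eta\varphi_\rho$ are polynomials and $\eta[x]K_e(\varphi)\in w_e\CC[B]$ for all triples $e$. Let $\mathfrak a\subset\CC[B]$ be the product of the following ideals: the principal ideal $(\eta)$; the ideals of the $B_\sigma$ for which $\sigma$ is not a matching; and the $N$th powers of the maximal ideals of the points $\gamma p$, where $1\neq\gamma\in G$. None of these ideals vanishes at $p$, because $p$ is faithful. Hence some $\theta\in\mathfrak a$ is congruent to $1$ modulo $\mm_p^N$. Consider the polynomial
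\[
L\,=\,\theta\cdot\Bigl(\sum\varphi_xz_x-\sum\varphi_yz_y+\sum\varphi_tz_t\Bigr).
\]
It vanishes on every $W_\sigma$. This follows from (\ref{eq:restrict}) if $\sigma$ is a matching, and from the choice of $\theta$ otherwise. For $\gamma\neq1$, the coefficients of $\gamma L$ lie in $\mm_p^N$. So we can take $\Phi=\sum_{\gamma\in G}\gamma L$.
\end{proof}

The equation $K_e(\varphi)=0$ prescribes the difference of $\varphi$ along an edge. If it holds for all edges of an oriented cycle in the graph, then
\begin{equation}\label{eq:cycle}
\sum_{e=(x,y,t)}\epsilon_e\,\frac{\varphi_t}{[x]}\,=\,0 .
\end{equation}
Here $\epsilon_e=1$ if the cycle traverses $e$ from $\cX$ to $\cY$, and $\epsilon_e=-1$ otherwise.

\begin{exmp}\label{ex:hex}
Let $t,o,o',\pi$ be independent in $\Lambda$. Take the labels $t,o,o'$, the rays $\pi t,\pi o,\pi o'$ in $\cX$, and the rays $\pi oo',\pi to',\pi to$ in $\cY$. The graph is a \emph{hexagon}. Its two matchings are the ambiguous triangulations that Wagner \cite[\S2]{W} derived from Pappus' theorem. At a character, (\ref{eq:cycle}) becomes
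\[
\varphi_t\Bigl(\frac1{[o']}-\frac1{[o]}\Bigr)+\varphi_o\Bigl(\frac1{[t]}-\frac1{[o']}\Bigr)+\varphi_{o'}\Bigl(\frac1{[o]}-\frac1{[t]}\Bigr)\,=\,0 .
\]
Thus, if $[o]\neq[o']$ and $\varphi_o=\varphi_{o'}=0$, then the hexagon forces $\varphi_t=0$.
\end{exmp}

\section{Generators of the Unlabeled Multiview Ideal}

Multihomogeneous elements of $J_{A,m}$ \emph{generate at} a point $P$ if their dehomogenizations generate the ideal of $\Sym_m(V_A)$ in the local ring of the ambient space at $P$. They define $\Sym_m(V_A)$ \emph{as a scheme} if they generate at every point. Here is our main result.

\begin{thm}\label{thm:main}
There are absolute constants $c,C,m_0>0$ such that
\[
2^{2^{cm}}\,\leq\,\delta(A,m)\,\leq\,2^{2^{C(m+n)}}
\]
for all $m\geq m_0$ and all configurations $A$ of $n\geq3$ cameras in general position. For $n=3$, equations of degree at least $2^{2^{cm}}$ are needed even to define $\Sym_m(V_A)$ as a scheme.
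\end{thm}

The lower bound comes from a universality property. Let $h=(h_1,\ldots,h_r)$ be a list of nonconstant forms in $\ZZ[s_1,\ldots,s_k]$, in which every variable occurs. Its \emph{size} is the sum of the absolute values of all coefficients. Its syzygy module
\[
\Syz(h)\,=\,\bigl\{\,g\in\CC[s]^r:\ g_1h_1+\cdots+g_rh_r=0\,\bigr\}
\]
is graded by the degree of the products $g_jh_j$.

\begin{thm}\label{thm:univ}
Let $n=3$. For every $d$ there is a constant $C_d$ with the following property. Let $h$ be a list of size $\ell$ of forms of degree at most $d$, and let $m\geq C_d\,\ell$. Then there is a real point $P\in\Sym_m(V_A)$ such that, if elements of $J_{A,m}$ of total degree at most $D$ generate at $P$, then $\Syz(h)$ is generated in degree at most $2d\ell mD+d$.
\end{thm}

The plan is to make (\ref{eq:cycle}), for one long cycle, read $\sum g_jh_j=0$. Hexagons will remove the unwanted terms. We need two lemmas. The first builds the cycle, and the second supplies the matchings required by Lemma~\ref{lem:lin}.

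Call $h$ \emph{simple} if each $h_j$ is a sum of distinct squarefree monomials with coefficients $\pm1$. Suppose that $h$ is simple, and put $d_j=\deg h_j$. We introduce independent symbols
\begin{equation}\label{eq:labels}
o,\ o',\qquad q_j,\ \kappa_j\quad(1\leq j\leq r),\qquad \tau_i,\ \tau_i',\ \tau_i''\quad(1\leq i\leq k),
\end{equation}
and we form the Laurent polynomials
\[
H_j\,=\,\kappa_j^{-d_j-1}\,(o-o')\;h_j(\tau_1+\tau_1'-\tau_1'',\,\ldots,\,\tau_k+\tau_k'-\tau_k'').
\]
All terms of $H_j$ have degree zero and coefficient $\pm1$. The factor $o-o'$ makes both signs occur equally often. The power of $\kappa_j$ ensures that no monomial occurs in two different $H_j$.

\begin{lem}\label{lem:encode}
Let $h$ be simple, of size $\ell$, with degrees at most $d$. There is a pattern with $O_d(\ell)$ rays and triples that has the following properties.
\begin{enumerate}
\item[(a)] The set $\cT$ is part of a basis of $\Lambda$, and it contains the symbols {\rm(\ref{eq:labels})}.
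\item[(b)] The graph is a disjoint union of cycles. These are a hexagon with labels $t,o,o'$ for each $t\in\cT\setminus\{o,o',q_1,\ldots,q_r\}$, and one oriented cycle $\Gamma$ whose vertices are Laurent monomials in $\cT$.
\item[(c)] The edges with label $q_j$ are $e=(1/M,\,q_j/M,\,q_j)$, one for each term $\pm M$ of $H_j$. They lie on $\Gamma$, and $\epsilon_e$ is the sign of that term.
\item[(d)] Each $\tau_i$ has exponent $-1$, $0$ or $1$ in every ray.
\end{enumerate}
\end{lem}

\begin{proof}
For each term $\pm M$ of each $H_j$, put $x_M=1/M$ into $\cX$ and $y_M=q_j/M$ into $\cY$. We call these rays \emph{terminals}. List the terms of $H_1$, then those of $H_2$, and so on, with alternating signs and starting with $+$. This gives a cyclic list of monomials $M_1,M_2,\ldots$ of length at most $2\cdot3^d\ell$, in which $M_{2i-1}$ and $M_{2i}$ come from the same $H_j$. We shall join $y_{M_{2i-1}}$ to $y_{M_{2i}}$, and $x_{M_{2i}}$ to $x_{M_{2i+1}}$, by paths.

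Let $v,v'$ be two terminals to be joined. Their ratio is a nontrivial Laurent monomial of degree zero that involves no $q_j$. Write it in lowest terms as
\[
\frac{t_1t_2\cdots t_l}{t_1't_2'\cdots t_l'}\,=\,
\begin{cases} v'/v&\text{if } v,v'\in\cX,\\ v/v'&\text{if } v,v'\in\cY,\end{cases}
\]
with letters from (\ref{eq:labels}) and $l\leq 2d+2$. Adjoin two new independent labels $a,b$ for this path. Starting at $v$, take steps with the labels
\[
a,\ b,\ t_1,\ t_1',\ \ldots,\ t_l,\ t_l',\ b,\ a,
\]
where a step from $\cX$ to $\cY$ multiplies by its label and a step from $\cY$ to $\cX$ divides by it. This path ends at $v'$. We add its vertices to the pattern. The paths and the edges $x_My_M$ together form $\Gamma$. Finally, for each label $t\notin\{o,o',q_1,\ldots,q_r\}$, including the new ones, we add the hexagon of Example~\ref{ex:hex}, with a new basis element $\pi_t\notin\cT$ in the role of $\pi$.

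We must check that no vertices coincide and that there are no further edges. The factor $\pi_t$ separates each hexagon from all other vertices. The terminals are distinct, and $y_{M'}/x_M=q_{j'}M/M'$ is a label only if $M=M'$.

Now consider the interior vertices of one path. The exponent vector of $(a,b)$ is $\pm(1,0)$ in the first and the last of them, and these two are distinct. It is $\pm(1,-1)$ in the remaining ones, which we call middle vertices. It is zero in all other vertices of $\Gamma$. Hence an edge that leaves the interior has label $a$ and starts at the first or last vertex. An edge from the first or last vertex to a middle vertex has label $b$. An edge is determined by its label and one endpoint, so these edges belong to the path. The first and last vertices are on the same side of the bipartition, so they are not adjacent. Since no $t_i$ equals any $t_j'$, the ratio of two middle vertices that are $\nu$ steps apart has an exponent vector of $\ell^1$-norm $\nu$. So middle vertices are distinct, and they are adjacent only if they are consecutive. This proves (a), (b) and (c).

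The exponent of $\tau_i$ is $0$ or $-1$ at the terminals, and it varies monotonically along each path. It is $0$ or $1$ in all other rays. This proves (d).
\end{proof}

The next construction is a switch of the kind used in reductions to three-dimensional matching \cite{GJ}. Here it must also be realized by collinearities, and it must not obstruct any solution.

\begin{lem}\label{lem:complete}
Consider a pattern in $\Lambda$ with $N_1$ rays and $N_2$ triples, and let $m\geq N_1+2N_2$. After adjoining new basis elements to $\Lambda$, the pattern can be enlarged to one with $m$ rays of each kind, such that:
\begin{enumerate}
\item[(a)] Every old triple lies in a matching.
\item[(b)] At any faithful character of the enlarged group, every solution for the old pattern extends to a solution for the new pattern.
\item[(c)] The $\Lambda$-component of each new ray is $1$, an old ray, or the inverse of an old ray.
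\end{enumerate}
\end{lem}

\begin{proof}
Adding a new basis element to $\cT$ creates no triples. We may thus assume $m=N_1+2N_2$. Adjoin a basis element $\lambda_\rho$ for each ray $\rho$, and a basis element $\mu_e$ for each triple $e$. For each old ray we add two new rays, so as to obtain the triples
\[
D_x=(x,\,x\lambda_x,\,\lambda_x),\qquad
D_y=(y/\lambda_y,\,y,\,\lambda_y),\qquad
D_t=(\lambda_t,\,t\lambda_t,\,t).
\]
For each old triple $e=(x,y,t)$ we add six rays $u,u'\in\cX$, $\,v,v'\in\cY$ and $\mu,\mu'\in\cT$. They are $\mu=\mu_e$ and
\[
u=\frac{t\lambda_t}{\lambda_y},\qquad u'=\frac{y\lambda_x}{\lambda_y\mu},\qquad
v=\frac{y\lambda_x}{\lambda_y},\qquad v'=\lambda_t\mu,\qquad \mu'=\frac{\lambda_y\mu}{t}.
\]
This creates the six triples
\[
\begin{array}{lll}
E_1=(u,\,t\lambda_t,\,\lambda_y),\quad & E_2=(y/\lambda_y,\,v,\,\lambda_x),\quad & E_3=(\lambda_t,\,v',\,\mu),\\[2pt]
E_4=(u',\,x\lambda_x,\,\mu'), & E_5=(u,\,v',\,\mu'), & E_6=(u',\,v,\,\mu).
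\end{array}
\]
All $D_\rho$, together with all $E_5$ and $E_6$, form a matching with $m$ triples. For any one old triple $e$ we may replace $D_x,D_y,D_t,E_5,E_6$ by $e,E_1,E_2,E_3,E_4$. This proves (a), and (c) is clear.

We claim that there are no other new triples. Modulo $\Lambda$, the rays are
\[
\begin{array}{llllll}
\cX:\ & 1,\ & \lambda_y^{-1},\ & \lambda_t,\ & \lambda_t\lambda_y^{-1},\ & \lambda_x\lambda_y^{-1}\mu_e^{-1},\\[2pt]
\cY: & 1, & \lambda_x, & \lambda_t, & \lambda_x\lambda_y^{-1}, & \lambda_t\mu_e,\\[2pt]
\cT: & 1, & \lambda_x, & \lambda_y, & \mu_e, & \lambda_y\mu_e.
\end{array}
\]
Two rays of a triple determine the third. Hence each nontrivial class in a row belongs to exactly one ray of that row. We multiply the first row by each entry of the third row and compare with the second row. The class $1$ yields the old triples and the $D_t$. The class $\lambda_x$ yields $D_x$ and triples $E_2$. The class $\lambda_y$ yields $D_y$ and triples $E_1$. The class $\mu_e$ yields $E_3,E_6$, and the class $\lambda_y\mu_e$ yields $E_4,E_5$. This proves the claim.

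For (b), we extend a solution $\varphi$ so that $K(\varphi)=0$ holds exactly on each new triple. Set $\varphi=0$ on the rays $x\lambda_x$, $\,y/\lambda_y$ and $\lambda_t$. The equations for $D_x,D_y,D_t$ determine $\varphi$ on $\lambda_x,\lambda_y,t\lambda_t$. For each old triple, the equations for $E_1,E_2$ then determine $\varphi_u,\varphi_v$. Those for $E_3,E_4$ say that $\varphi_{v'}=\varphi_\mu/[\lambda_t]$ and $\varphi_{u'}=-\varphi_{\mu'}/[u']$. The equations for $E_5,E_6$ now read
\[
\frac{\varphi_\mu}{[\lambda_t]}-\frac{\varphi_{\mu'}}{[u]}\,=\,\varphi_u,\qquad
\varphi_\mu-\varphi_{\mu'}\,=\,[u']\,\varphi_v .
\]
The determinant $1/[u]-1/[\lambda_t]$ of this system is nonzero at a faithful character. So the system can be solved in the local ring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
We first reduce to simple lists. Write the $h_j$ as sums of $\ell$ signed monomials in total. Replace each occurrence of a variable by a new variable, and append differences $s-s'$ that link the copies of each old variable in a chain. The new list is simple. It has at most $d\ell$ variables and size at most $(2d+1)\ell$. Identifying the copies and deleting the appended coordinates maps its syzygy module to $\Syz(h)$, preserving degrees. This map is onto, because the appended differences generate the kernel of the identification. It therefore suffices to treat a simple list in $k$ variables, and to prove the bound $2kmD+d$.

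\smallskip
\noindent\emph{The point.} Apply Lemma~\ref{lem:encode} and then Lemma~\ref{lem:complete}. This is possible for $m\geq C_d\,\ell$. Define a character $p$ by sending all basis elements other than the $\tau_i''$ to algebraically independent positive real numbers, and by setting
\[
p(\tau_i'')\,=\,p(\tau_i)+p(\tau_i').
\]
It is faithful, by unique factorization of polynomials. Let $P$ be given by the three unlabeled pictures with positions $p(\rho)$ and heights zero. Since the pattern has a matching, $P$ lies in $\Sym_m(V_A)$.

We deform $p$ by sending $\tau_i$ to $p(\tau_i)+s_i$, while keeping the values of all other basis elements. This family of characters defines a local homomorphism
\[
\cO_{B,p}\,\to\,\cO:=\CC[s]_{(s_1,\ldots,s_k)},\qquad f\mapsto\bar f .
\]
We abbreviate the image of $[\rho]$ by $\bar\rho$. Note that $\bar\tau_i+\bar\tau_i'-\bar\tau_i''=s_i$, and that $\bar o,\bar o',\bar q_j,\bar\kappa_j$ are constants.

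\smallskip
\noindent\emph{From equations to syzygies.} Let $\Phi\in I$ and $\varphi=\lin\Phi$. By Lemma~\ref{lem:lin}(a) and Lemma~\ref{lem:complete}(a), the vector $\bar\varphi$ satisfies $\bar\varphi_y-\bar\varphi_x=\bar\varphi_t/\bar x$ on all edges of $\Gamma$ and of the hexagons. For any $\alpha,\beta\in\cO$, the same equations are satisfied by the vector with entries
\[
-\alpha/\bar x\ \text{ on } \cX,\qquad \beta/\bar y\ \text{ on } \cY,\qquad \alpha+\beta/\bar t\ \text{ on } \cT .
\]
Subtract this vector from $\bar\varphi$, choosing $\alpha,\beta$ so that the difference $\psi$ has $\psi_o=\psi_{o'}=0$. This determines $\alpha$ and $\beta$ as fixed $\CC$-linear combinations of $\bar\varphi_o$ and $\bar\varphi_{o'}$. By Example~\ref{ex:hex}, we have $\psi_t=0$ for all labels $t$ on $\Gamma$ other than the $q_j$. By Lemma~\ref{lem:encode}(c), the relation (\ref{eq:cycle}) for $\Gamma$ becomes
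\[
(\bar o-\bar o')\sum_{j=1}^r\bar\kappa_j^{-d_j-1}\,\psi_{q_j}\,h_j(s)\,=\,0 .
\]
We have thus constructed an additive map
\[
\Sigma:\ I\,\to\,\Syz(h)\otimes\cO,\qquad \Phi\,\mapsto\,\bigl(\bar\kappa_j^{-d_j-1}\psi_{q_j}\bigr)_{j=1,\ldots,r}.
\]
Lemma~\ref{lem:lin}(a) also gives $\bar\Phi_0=0$. Hence the product rule implies
\begin{equation}\label{eq:linear}
\Sigma(\Psi\Phi)\,=\,\bar\Psi_0\,\Sigma(\Phi)\qquad\text{for all } \Psi\in R \text{ and } \Phi\in I.
\end{equation}

\smallskip
\noindent\emph{From syzygies to equations.} Let $g\in\Syz(h)$. We construct a solution at $p$ for the pattern of Lemma~\ref{lem:encode}. Put
\[
\varphi_{q_j}\,=\,[\kappa_j]^{d_j+1}\,g_j\bigl([\tau]+[\tau']-[\tau'']\bigr),
\]
and put $\varphi=0$ on all other labels and on all vertices of the hexagons. It remains to define $\varphi$ on the vertices of $\Gamma$. For a Laurent polynomial $H$ in the labels, let $H^*\in\cO_{B,p}$ be obtained by substituting $[t]$ for each label $t$. Modulo $w_e$, the unit $[\rho]/\rho^*$ is the same at the two ends $\rho$ of an edge $e$ of $\Gamma$. So it is congruent to a single unit $\omega$ at all vertices, modulo the ideal $(w_e:e\in\Gamma)$. Modulo that ideal,
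\[
\sum_{e\in\Gamma}\epsilon_e\frac{\varphi_t}{[x]}\ \equiv\ \omega^{-1}\sum_{j=1}^r\varphi_{q_j}H_j^*\ =\ 0 .
\]
The last equality holds because $g$ is a syzygy. Write the left hand side as $\sum\epsilon_ec_ew_e$ with $c_e\in\cO_{B,p}$. Then the quantities $\varphi_t/[x]-c_ew_e$ have signed sum zero around $\Gamma$. Hence they are the differences $\varphi_y-\varphi_x$ of a function on the vertices of $\Gamma$. As the graph has no further edges, $\varphi$ is a solution.

We extend $\varphi$ by Lemma~\ref{lem:complete}(b) and apply Lemma~\ref{lem:lin}(b). This shows that
\begin{equation}\label{eq:dense}
\Syz(h)\ \subset\ \Sigma(I^G)+(s_1,\ldots,s_k)^N\cO^r\qquad\text{for every } N.
\end{equation}

\smallskip
\noindent\emph{Degrees.} Let $\mathcal M\subset\Syz(h)$ be the submodule generated by the homogeneous syzygies of degree at most $2kmD+d$. Put $\Delta=\bar\tau_1\cdots\bar\tau_k$, which is a unit in $\cO$. By Lemma~\ref{lem:encode}(d) and Lemma~\ref{lem:complete}(c), each $\Delta\bar\rho$ is a polynomial in $s$ of degree at most $2k$. If $\Phi\in I$ has degree at most $mD$, then $\Delta^{mD}\Sigma(\Phi)$ is therefore a syzygy whose entries are polynomials of degree at most $2kmD$. Its homogeneous components lie in $\mathcal M$, so $\Sigma(\Phi)\in\mathcal M\otimes\cO$.

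Suppose that elements of total degree at most $D$ generate at $P$. Then every element of $I^G$, multiplied by some invariant that does not vanish at $P$, is an $R$-linear combination of their pullbacks. By (\ref{eq:linear}), we get $\Sigma(I^G)\subset\mathcal M\otimes\cO$. Now (\ref{eq:dense}) and Krull's intersection theorem give $\Syz(h)\subset\mathcal M\otimes\cO$. Since both $\mathcal M$ and $\Syz(h)$ are graded, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the following theorem of Bayer and Stillman \cite{BS} on the Mayr--Meyer ideals; see also \cite[\S3]{BM}. For every $\nu\geq1$ there is a list of $O(\nu)$ forms of bounded degree, each a monomial or a difference of two monomials, whose syzygy module has a minimal generator of degree at least $2^{2^{\nu-1}}$. This list has size $O(\nu)$. So Theorem~\ref{thm:univ} applies with $\nu=\lfloor c'm\rfloor$, for an absolute constant $c'>0$. If equations of degree at most $D$ define $\Sym_m(V_A)$ as a scheme, where $n=3$, then
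\[
2^{2^{\nu-1}}\,\leq\,O(m^2D).
\]
This proves the lower bound for three cameras.

For $n>3$, consider the multidegrees $(i_1,i_2,i_3,0,\ldots,0)$. In these multidegrees $J_{A,m}$ agrees with the ideal for the first three cameras. Hence the minimal generators of the latter are minimal generators of $J_{A,m}$.

For the upper bound, take unknown scalars $\lambda_1,\ldots,\lambda_n$ and unknown vectors $X_1,\ldots,X_m\in\CC^4$. We obtain $J_{A,m}$ by eliminating these from the coefficients of
\[
F_i-\lambda_i\,(A_iX_1)(A_iX_2)\cdots(A_iX_m),\qquad i=1,\ldots,n.
\]
These coefficients have degree at most $m+1$. They generate an ideal of dimension $n+4m$ in $O(nm^2)$ variables. Mayr and Ritscher \cite{MR} proved that, for an ideal of dimension $e$ in $N$ variables generated in degree at most $d \geq 2$, the reduced Gr\"obner basis in any term order has degree at most $d^{\,N^{O(1)}2^{O(e)}}$. An elimination order now gives $\delta(A,m)\leq2^{2^{O(m+n)}}$.
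\end{proof}

\begin{cor}\label{cor:EG}
Let $m\geq m_0$. If $n\geq3$, then every generating set of $J_{A,m}$ contains a polynomial that takes at least $2^{cm}$ additions and multiplications to compute. If $n=3$, then $J_{A,m}$ is a nondegenerate prime of multiplicity at most $(m+1)^{3m+2}$ in the standard grading. Hence no polynomial in the multiplicity bounds the regularity of these primes, and all but finitely many of them violate the Eisenbud--Goto bound $\,\mathrm{reg}\leq\deg-\mathrm{codim}+1$.
\end{cor}

\begin{proof}
Each arithmetic operation at most doubles the largest degree computed so far. This gives the first claim. Let $n=3$. The ideal has no linear forms, because it is multigraded and the Chow variety spans its ambient space. In the standard grading it defines a projective variety of dimension at most $3m+2$, parametrized by forms of degree $m+1$. Restrict the parametrization to a general linear space of the same dimension as the image, and apply B\'ezout's theorem. Finally, the regularity is at least $\delta(A,m)$.
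\end{proof}

\section{More Cameras and Set-Theoretic Equations}

To test whether given pictures are consistent, it is enough to have equations with the right zero set. These behave very differently from ideal generators. In this section $n$ is arbitrary.

\begin{thm}\label{thm:set}
The variety $\Sym_m(V_A)$ is cut out as a set by multihomogeneous polynomials of total degree at most $4m^2(m+1)^2$, each of which involves at most $2m+2$ cameras.
\end{thm}

A tuple lies in $V_A$ if and only if its back-projected lines have a common point. Indeed, the pairs consisting of a world point and $n$ back-projected lines through it form the blow-up of $\PP^3$ at the focal points, and this is irreducible. We say that a multiset $Z$ of $m$ world points \emph{explains} the picture $F_i\in\Sym_m(\PP^2)$ if its points can be paired with the factors of $F_i$ so that each lies on the back-projected line of its partner. Then $F=(F_1,\ldots,F_n)$ lies in $\Sym_m(V_A)$ if and only if a single $Z$ explains all $F_i$. In that case we call the pictures \emph{consistent}. The next lemma adapts the argument of R\'enyi and Heppes \cite{He} from discrete tomography.

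\begin{lem}\label{lem:helly}
Let $n\geq 2m+2$. If every $2m+2$ of the pictures $F_1,\ldots,F_n$ are consistent, then all of them are.
\end{lem}

\begin{proof}
It suffices to show that at most one multiset explains $F_1,\ldots,F_{2m+1}$, since this multiset must then explain each further picture. Suppose that $Z\neq Z'$ both do. Pick a point $X$ that has larger multiplicity in $Z$ than in $Z'$. Let $i\leq 2m+1$ with $f_i\neq X$. The factor $A_iX$ occurs in $F_i$ at least as often as $X$ occurs in $Z$. So the line through $X$ and $f_i$ contains a point of $Z'$ other than $X$. No three focal points are collinear, so there are at least $m+1$ such lines. They meet only in $X$. This contradicts $|Z'|=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:set}]
Given $F\notin\Sym_m(V_A)$, we must find an equation of the stated kind that does not vanish at $F$. Brill's equations \cite[\S4.2]{GKZ} have degree $m+1$ and cut out the Chow variety. So we may assume that each $F_i$ is a product $u_{i1}\cdots u_{im}$ of image points. By Lemma~\ref{lem:helly}, we may also assume $2\leq n\leq2m+2$. In each image plane, choose an affine chart that contains these points. We write $u=(u_{ij})$ and work with polynomials in the $2mn$ affine coordinates of labeled image points.

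Suppose first that $n\neq3$. Lines that meet pairwise are concurrent or coplanar, and no four focal points are coplanar. Hence $V_A$ is cut out by the bilinear forms which say that two back-projected lines meet. Following \cite[Remark 2.3]{W}, we take products of these. There is one such form for each pair of points in different pictures. Let $Q$ be the product of all those that are nonzero at $u$. If $n=3$, choose instead, for each triple $(u_{1i},u_{2j},u_{3l})\notin V_A$, a bilinear or trilinear generator of the ideal of $V_A$ that is nonzero on it. Let $Q$ be the product of these.

In both cases $Q(u)\neq0$, and $Q$ has degree at most $(2m+1)m^2$ in the coordinates of each picture. Every way of grouping the $u_{ij}$ into $m$ tuples contains a tuple outside $V_A$, and that tuple contributes a factor to $Q$. Hence $Q$ vanishes on all labelings of consistent pictures.

For each $(i,j)$, multiply $Q$ by at most $m-1$ affine-linear functions of the $(i,j)$th point, chosen so that their product is nonzero at $u_{ij}$ and zero at every $u_{il}\neq u_{ij}$. Then sum over the group $(S_m)^n$. Only the permutations that fix $u$ contribute to the value at $u$, and they all contribute the same nonzero number. The sum is an invariant of degree at most $2m^2(m+1)$ in the coordinates of each picture. By the fundamental theorem on multisymmetric functions, it is a polynomial of at most that degree in the dehomogenized coefficients of each $F_i$. Its homogenization is the desired equation.
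\end{proof}

For one world point, and for the rigid pairs in \cite{JKSW}, equations involving a bounded number of cameras suffice. Without labels, this number must grow with $m$. We use a variant of the classical cube construction in discrete tomography.

\begin{prop}\label{prop:cube}
Let $n\geq3$ be odd and $m\geq2^n-4$. There are $n$ inconsistent pictures of which every $n-1$ are consistent. Hence any system of multihomogeneous equations for $\Sym_m(V_A)$ has a member that involves all $n$ cameras.
\end{prop}

\begin{proof}
Represent the focal points by vectors $f_i\in\CC^4$ with general scalings, and let $X\in\CC^4$ be general. The points $X_S=X+\sum_{i\in S}f_i$, for subsets $S$ of $[n]=\{1,\ldots,n\}$, are the vertices of a cube. Its edges in direction $i$ span back-projected lines of camera $i$, each containing exactly two vertices. Choose integer weights $\mu(S)$ with sum $m$ such that $\mu(\emptyset)=\mu([n])=-1$ and all other weights are positive. Define
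\[
F_i\,=\,\prod_{S\not\ni i}(A_iX_S)^{\mu(S)+\mu(S\cup\{i\})}.
\]
The exponents are nonnegative. For each $l$, the weights $\mu(S)+(-1)^{|S\setminus\{l\}|}$ are nonnegative too, since $n$ is odd. They form a multiset that explains all $F_i$ with $i\neq l$.

Suppose that $Z$ explains all $n$ pictures. Each point of $Z$ lies on a line $X_Sf_1$ and on a line $X_{S'}f_2$. No other focal point is on the line $f_1f_2$, so by genericity $\det(X_S,X_{S'},f_1,f_2)\neq0$ unless $S$ and $S'$ agree outside $\{1,2\}$. If they do agree, the two lines meet in a vertex. So $Z$ is a weight function on the vertices, and $Z-\mu$ sums to zero on each edge. Thus $Z-\mu$ is a multiple of $(-1)^{|S|}$. This gives $Z(\emptyset)+Z([n])=-2$, which is impossible.
\end{proof}

Several questions remain open. We do not know the growth of $\delta(A,m)$ for two cameras, or whether the upper bound in Theorem~\ref{thm:main} can be made independent of $n$. The number of views needed in Lemma~\ref{lem:helly} lies between $\log_2m-O(1)$ and $2m+2$. Finally, the points $P$ in Theorem~\ref{thm:univ} are pictures of scenes in the plane of three focal points, and a fourth camera would resolve their ambiguity. The lower bound for the prime ideal holds for all $n\geq3$, but it would be interesting to know how many cameras it takes before equations of polynomial degree define $\Sym_m(V_A)$ as a scheme.

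\begin{thebibliography}{99}

\bibitem{APT} S.~Agarwal, A.~Pryhuber and R.~Thomas: \emph{Ideals of the multiview variety}, IEEE Trans. Pattern Anal. Mach. Intell. \textbf{43} (2021), arXiv:1812.09470.

\bibitem{AST} C.~Aholt, B.~Sturmfels and R.~Thomas: \emph{A Hilbert scheme in computer vision}, Canad. J. Math. \textbf{65} (2013) 961--988.

\bibitem{BM} D.~Bayer and D.~Mumford: \emph{What can be computed in algebraic geometry?}, in: Computational Algebraic Geometry and Commutative Algebra, Cambridge University Press, 1993, 1--48.

\bibitem{BS} D.~Bayer and M.~Stillman: \emph{On the complexity of computing syzygies}, J. Symbolic Comput. \textbf{6} (1988) 135--147.

\bibitem{Ch} A.~L.~Chistov: \emph{Double-exponential lower bound for the degree of any system of generators of a polynomial prime ideal}, St. Petersburg Math. J. \textbf{20} (2009) 983--1001.

\bibitem{GJ} M.~Garey and D.~Johnson: \emph{Computers and Intractability}, Freeman, 1979.

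\bibitem{GKZ} I.~Gelfand, M.~Kapranov and A.~Zelevinsky: \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{He} A.~Heppes: \emph{On the determination of probability distributions of more dimensions by their projections}, Acta Math. Acad. Sci. Hungar. \textbf{7} (1956) 403--410.

\bibitem{JKSW} M.~Joswig, J.~Kileel, B.~Sturmfels and A.~Wagner: \emph{Rigid multiview varieties}, Internat. J. Algebra Comput. \textbf{26} (2016) 775--788, arXiv:1509.03257.

\bibitem{MM} E.~Mayr and A.~Meyer: \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. \textbf{46} (1982) 305--329.

\bibitem{MR} E.~Mayr and S.~Ritscher: \emph{Dimension-dependent bounds for Gr\"obner bases of polynomial ideals}, J. Symbolic Comput. \textbf{49} (2013) 78--94.

\bibitem{MP} J.~McCullough and I.~Peeva: \emph{Counterexamples to the Eisenbud--Goto regularity conjecture}, J. Amer. Math. Soc. \textbf{31} (2018) 473--496.

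\bibitem{Mn} N.~Mn\"ev: \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

\bibitem{W} A.~Wagner: \emph{Algebraic relations and triangulation of unlabeled image points}, arXiv:1707.08722.

\end{thebibliography}

\end{document}
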